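\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\gby}[1]{\left\langle#1\right\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\cc}{\mathbf{c}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof of the transformation laws\\ for Jacobi trace functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Krauel and Mason proved that the Jacobi trace functions of a strongly regular vertex operator algebra converge and, for suitable states, transform as a vector-valued weak Jacobi form. We give a short derivation of their theorem from Zhu's theorem on ordinary $1$-point functions and Li's $\Delta$-operator. The modular law is reduced to one Heisenberg commutation relation, and convergence to an elementary estimate for Fourier coefficients. The argument covers every state and gives absolute convergence on all of $\HH\times\C^m$. We also recover the expansion of the trace functions in theta series.
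\end{abstract}

\section{Introduction}

Let $V=(V,Y,\vac,\omega)$ be a simple vertex operator algebra (VOA) of central charge $\cc$, and write $Y(v,x)=\sum_n v(n)x^{-n-1}$ and $L(n)=\omega(n+1)$. The zero mode $o(v)$ is linear in $v$ and equals $v(k-1)$ for $v\in V_k$. We assume throughout that $V$ is \emph{strongly regular}: it is rational, $C_2$-cofinite and of CFT-type, and $L(1)V_1=0$. The following consequences are standard.
\begin{enumerate}
\item Up to isomorphism, $V$ has finitely many irreducible weak modules $M^1,\dots,M^s$. They are ordinary, so $M^r=\bigoplus_{n\in\rho_r+\Z_{\geq0}}M^r_n$ with finite-dimensional $L(0)$-eigenspaces $M^r_n$ (\cite{ABD,Zhu}).
\item There is an invariant bilinear form with $\gby{\vac,\vac}=-1$. It is symmetric and nondegenerate on $V_1$, and $u(1)u'=\gby{u,u'}\vac$ for $u,u'\in V_1$ (\cite{Li-Bilinear}).
\item $V$ has a second grading $V=\bigoplus_{k\geq0}V_{[k]}$, by the eigenvalues of Zhu's operator $L[0]$ (\cite{Zhu}).
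\end{enumerate}

Fix $h_1,\dots,h_m\in V_1$ satisfying \emph{Condition H} of \cite{KM}. This means that they are linearly independent, that $h_i(0)h_j=0$, and that each $h_j(0)$ acts semisimply with integer eigenvalues on each $M^r$. Let $G=(\gby{h_i,h_j})$. For $z\in\C^m$ put $G[z]=z^tGz$ and $h_z=\sum_j z_jh_j$. The \emph{Jacobi trace function} of $v\in V$ is
\[
J_r(v;\tau,z)=\tr_{M^r}o(v)\,e^{2\pi i h_z(0)}q^{L(0)-\cc/24},\qquad q=e^{2\pi i\tau},\quad \tau\in\HH .
\]
For $\beta\in\Z^m$ let $M^r(\beta)$ be the subspace on which each $h_j(0)$ acts as $\beta_j$, and let $\pi_\beta$ be the projection onto it. Then $J_r$ is by definition the series
\begin{equation}\label{Fourier}
J_r(v;\tau,z)=\sum_{n,\beta}c_r(v;n,\beta)\,q^{n-\cc/24}e^{2\pi i z\cdot\beta},
\qquad c_r(v;n,\beta)=\tr_{M^r_n}o(v)\pi_\beta .
\end{equation}

Our aim is a short proof of the following theorem. In it, $h[1]$ denotes the locally nilpotent operator $\sum_{l\geq1}(-1)^{l-1}h(l)/l$.

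\begin{theorem}\label{ThmA}
For every $v\in V$, the series \eqref{Fourier} converges absolutely on $\HH\times\C^m$, uniformly on compact subsets. For $v\in V_{[k]}$ the following laws hold.
\begin{enumerate}
\item For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in \mathrm{SL}_2(\Z)$ there are scalars $A^\ell_{r,\gamma}$, independent of $v,\tau,z$, such that, with $\kappa=c\tau+d$,
\begin{equation}\label{modular}
J_r\Big(v;\gamma\tau,\frac{z}{\kappa}\Big)=\kappa^k e^{\pi i cG[z]/\kappa}\sum_{\ell=1}^sA^\ell_{r,\gamma}\,J_\ell\big(e^{c\,h_z[1]/\kappa}v;\tau,z\big).
\end{equation}
\item For $\lambda\in\Z^m$ there is a permutation $r\mapsto r'$ of $\{1,\dots,s\}$ such that, for all $\mu\in\Z^m$,
\begin{equation}\label{elliptic}
J_r(v;\tau,z+\lambda\tau+\mu)=e^{-\pi i(G[\lambda]\tau+2z^tG\lambda)}\,J_{r'}\big(e^{-h_\lambda[1]}v;\tau,z\big).
\end{equation}
\end{enumerate}
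If $h_j(n)v=0$ for all $j$ and all $n\geq0$, then the state on the right of \eqref{modular} and \eqref{elliptic} is $v$ itself.
\end{theorem}

This contains the main theorem of Krauel and Mason \cite[Theorem 1.1]{KM}. They obtain convergence away from certain torsion points, and the two laws for states as in the last sentence. For such states, $(J_1,\dots,J_s)^t$ is a vector-valued weak Jacobi form of weight $k$ and index $G/2$.

Their second theorem requires some structure theory, which plays no part in Theorem \ref{ThmA}. Let $H$ be a Cartan subalgebra of $V_1$ containing the $h_j$. Let $M_H$ be the Heisenberg VOA that it generates, and $\Omega(0)$ the commutant of $M_H$. By \cite{DM-Effective,DM-Integrability,Mason}, $H$ has a basis satisfying Condition H, and there is a decomposition into $M_H\otimes\Omega(0)$-modules
\begin{equation}\label{decomp}
M^r=\bigoplus_{t=1}^\delta\ \bigoplus_{\alpha\in\Lambda+\gamma_t}M_H(\alpha)\otimes\Omega_r(\gamma_t).
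\end{equation}
Here $\Lambda\subset H$ is a positive-definite lattice, the cosets $\Lambda+\gamma_t$ are distinct, and $M_H(\alpha)$ is the Fock module on which $u\in H$ has zero mode $\gby{u,\alpha}$. Write $Z_{\Omega_r(\gamma_t)}(w,\tau)$ for the ordinary $1$-point function of $w\in\Omega(0)$ on $\Omega_r(\gamma_t)$.

\begin{theorem}\label{ThmB}
Let $v=u_1[-p_1]\cdots u_\nu[-p_\nu]w$ with $u_j\in H$, $p_j\geq1$ and $w\in\Omega(0)$. There are finitely many $b_i\in H$, integers $k_i\in\{\nu,\nu-2,\dots\}$ with $k_i\geq0$, and quasi-modular forms $f_i$ of weight $p_1+\dots+p_\nu-k_i$, such that
\[
J_r(v;\tau,z)=\sum_{t=1}^\delta\frac{Z_{\Omega_r(\gamma_t)}(w,\tau)}{\eta(\tau)^{\dim H}}\sum_i f_i(\tau)\sum_{\alpha\in\Lambda+\gamma_t}\gby{b_i,\alpha}^{k_i}q^{\gby{\alpha,\alpha}/2}e^{2\pi i\gby{h_z,\alpha}} .
\]
\end{theorem}

This is \cite[Theorem 1.2]{KM}, except that the weights printed there must be adjusted when some $p_j>1$. See the remark at the end of Section \ref{SecB}.

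There are two established approaches to the modular law. The first expands $J_r$ in powers of $z$. Miyamoto \cite{Miy} introduced it for $v=\vac$, relating the Taylor coefficients to Zhu's $n$-point functions through sums over involutions. An extension of his argument is quoted in \cite{KM}, and Krauel \cite{Krauel} obtained \eqref{modular} for all states in this way, assuming convergence. Addabbo and Keller \cite{AK} gave a shorter proof for $v=\vac$ and holomorphic $V$, by means of recursion relations for correlators containing zero modes. The second approach uses twisted modules or conformal blocks depending on $z$. It appears in work of Yamauchi \cite{Yam}, Heluani and Van Ekeren \cite{HE}, Arakawa and van Ekeren \cite{AE}, and Arakawa, van Ekeren and Li \cite{AEL}. The last three papers reach algebras not considered here, and laws of the shape \eqref{modular} and \eqref{elliptic} can be found in \cite{AEL}.

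Convergence for $v=\vac$ is treated in \cite{DLMa}. For general $v$ the coefficients in \eqref{Fourier} need not be positive, so convergence at $z=0$ does not bound them. The proofs in \cite{KM,HE,AEL} therefore construct new differential equations, whose coefficients are quasi-Jacobi forms with poles, while \cite{Yam,AE} appeal to orbifold theory. Bringmann, Krauel and Tuite \cite{BKT} showed that the poles in the underlying recursion formulas cancel.

We keep Miyamoto's idea of expanding in $z$, but work only with $1$-point functions. Zhu's recursion says that inserting $h(0)$ in a trace amounts to applying a single operator $X_h$ to the state. The modular law then follows from $[h[1],X_h]=\gby{h,h}$. The recursion also shows that the trace converges after any \emph{polynomial} in the $h_j(0)$ is inserted. A suitable polynomial nearly isolates one charge $\beta$, and the elliptic law controls the error. This gives convergence. Beyond Zhu's theorem itself, no differential equations are needed, and no $n$-point functions, elliptic functions or twisted modules occur.

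The recursion is Zhu's, and its use on Heisenberg descendants follows \cite{DMN}. The elliptic law is proved with Li's operator, as in \cite{KM,AE}. What we add is the operator computation of Section \ref{SubMod} and the estimate of Section \ref{SubConv}, which we have not seen elsewhere.

Section \ref{SecAut} recalls Eisenstein series and Zhu's theorem, and Section \ref{SecRec} proves the recursion. Sections \ref{SecA} and \ref{SecB} contain the proofs of Theorems \ref{ThmA} and \ref{ThmB}.

\section{Automorphic forms}\label{SecAut}

\subsection{Eisenstein series}

For $l\geq1$ set
\[
E_{2l}(\tau)=-\frac{B_{2l}}{(2l)!}+\frac{2}{(2l-1)!}\sum_{n\geq1}\frac{n^{2l-1}q^n}{1-q^n},
\]
where $B_{2l}$ is a Bernoulli number. With $\gamma$ and $\kappa$ as in Theorem \ref{ThmA},
\begin{equation}\label{Eis}
E_{2l}(\gamma\tau)=\kappa^{2l}E_{2l}(\tau)-\delta_{l,1}\frac{c\kappa}{2\pi i}.
\end{equation}

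\subsection{Zhu's theorem}

The square-bracket modes are defined by $\sum_nv[n]y^{-n-1}=Y(e^{yL(0)}v,e^y-1)$. They give $V$ a second VOA structure, with Virasoro element $\omega-\frac{\cc}{24}\vac$ and Virasoro operators $L[n]$ (\cite{Zhu}). For $h\in V_1$, the substitution $x=e^y-1$ gives
\[
\Res_xf(x)Y(h,x)=\Res_yf(e^y-1)\sum_nh[n]y^{-n-1}.
\]
Taking $f=\log(1+x)$ yields the formula for $h[1]$ in the introduction. Taking $f=(1+x)^n$ and $f=1/x$ yields $h[0]=h(0)$ and
\begin{equation}\label{convert}
\sum_{j\geq0}\binom njh(j)=\sum_{j\geq0}\frac{n^j}{j!}h[j],\qquad
h(-1)=h[-1]-\frac12h[0]+\sum_{l\geq1}\frac{B_{2l}}{(2l)!}h[2l-1].
\end{equation}
Since $L(1)V_1=0$, we have $V_1\subseteq V_{[1]}$. Hence, for $h,h'$ in the span of the $h_j$,
\begin{equation}\label{Heis}
h[n]V_{[k]}\subseteq V_{[k-n]},\qquad [h[n],h'[n']]=n\,\delta_{n+n',0}\gby{h,h'}.
\end{equation}

\begin{theorem}[{\cite[Theorem 5.3.2]{Zhu}, \cite[Theorem 1.3]{DLM}}]\label{ZhuThm}
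For $v\in V$, the $q$-series $Z_r(v,\tau)=\tr_{M^r}o(v)q^{L(0)-\cc/24}$ converges absolutely on $\HH$. For each $\gamma\in\mathrm{SL}_2(\Z)$ there are scalars $A^\ell_{r,\gamma}$ such that, for all $v$ and $\tau$,
\[
Z_r(v,\gamma\tau)=\sum_{\ell=1}^sA^\ell_{r,\gamma}Z_\ell(\kappa^{L[0]}v,\tau).
\]
\end{theorem}

\section{Recursion formula}\label{SecRec}

Like the $M^r$, the algebra $V$ is a sum of charge spaces $V(\beta)$, and these are preserved by all $h_j[n]$, $L(n)$ and $L[n]$. If $v\in V(\beta)$ with $\beta\neq0$, then $o(v)$ shifts charges by $\beta$, so all coefficients in \eqref{Fourier} vanish. Our identities therefore need only be checked for $v\in V(0)$.

Put $Z_{r,\beta}(v)=\sum_nc_r(v;n,\beta)q^{n-\cc/24}$, a formal series. We extend $Z_{r,\beta}$ and $Z_r$ linearly over the ring $\C[E_2,E_4,\dots]\subset\C[[q]]$. For $h=h_z$ define
\[
X_h=h[-1]-\sum_{l\geq1}E_{2l}\,h[2l-1].
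\]
The sum is finite on each state. We write $X_h(\tau)\in\End V$ for the value of $X_h$ at $\tau\in\HH$. The next lemma is a case of Zhu's recursion, restricted to one charge space.

\begin{lemma}\label{rec}
For $h=h_z$ and $v\in V$, we have $Z_{r,\beta}(X_hv)=(z\cdot\beta)Z_{r,\beta}(v)$.
\end{lemma}

\begin{proof}
Take $v\in V(0)\cap V_k$ and put $v_n=v(k-1+n)$. Both $v_n$ and $h(n)$ preserve $M^r(\beta)$ and lower weights by $n$. The associativity and commutator formulas, together with \eqref{convert}, give
\[
o(h(-1)v)=v_0h(0)+\sum_{n\geq1}\big(v_{-n}h(n)+h(-n)v_n\big),\qquad
[h(n),v_{-n}]=\sum_{j\geq0}\frac{n^j}{j!}o(h[j]v)\quad(n\in\Z).
\]
Write $T(R)=\tr_{M^r(\beta)}R\,q^{L(0)-\cc/24}$. If $R$ lowers weights by $n\geq1$ and $R'$ raises them by $n$, then $T(R'R)=q^nT(RR')$. Thus $T(R'R)=\frac{q^n}{1-q^n}T([R,R'])$, and so
\[
Z_{r,\beta}(h(-1)v)=(z\cdot\beta)Z_{r,\beta}(v)+\sum_{j\geq0}\sum_{n\geq1}\frac{q^n}{1-q^n}\,\frac{n^j-(-n)^j}{j!}\,Z_{r,\beta}(h[j]v).
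\]
Substitute for $h(-1)$ from \eqref{convert} and use $h[0]v=0$. The Bernoulli numbers supply the constant terms of the $E_{2l}$, and the lemma follows.
\end{proof}

Iterating the lemma and summing over $\beta$, which is a finite sum for each power of $q$, we obtain
\begin{equation}\label{moments}
\sum_\beta(z\cdot\beta)^pZ_{r,\beta}(v)=Z_r(X_h^pv)\qquad(p\geq0).
\end{equation}

\begin{corollary}\label{poly}
For every $v\in V$, every polynomial $P$ in $m$ variables and every $\epsilon>0$, the numbers $e^{-\epsilon\re n}\sum_\beta P(\beta)c_r(v;n,\beta)$ are bounded as $n$ varies.
\end{corollary}

\begin{proof}
The powers $(z\cdot\beta)^p$ span the polynomials in $\beta$. The right side of \eqref{moments} is a finite sum of products of Eisenstein series and series $Z_r(u,\tau)$. By Theorem \ref{ZhuThm} it converges at $\tau=i\epsilon/2\pi$, so its terms are bounded there.
\end{proof}

\section{Proof of Theorem \ref{ThmA}}\label{SecA}

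We first prove the two laws as identities of coefficients. The convergence proof then turns them into identities of functions.

\subsection{The modular law}\label{SubMod}

Fix $\tau$, $\gamma$ and $h=h_z$. By \eqref{Heis}, conjugation by $\kappa^{L[0]}$ multiplies $h[n]$ by $\kappa^{-n}$. Hence \eqref{Eis} gives
\[
\kappa^{L[0]}X_h(\gamma\tau)\kappa^{-L[0]}=\kappa X_h(\tau)+\frac{c}{2\pi i}h[1].
\]
Also $[h[1],X_h(\tau)]=G[z]$ is a scalar, again by \eqref{Heis}. Let $\xi$ be a formal variable. The rule $e^{R+R'}=e^{[R',R]/2}e^Re^{R'}$, valid when $[R',R]$ is central, gives
\[
\kappa^{L[0]}\,e^{2\pi i\xi X_h(\gamma\tau)/\kappa}\,\kappa^{-L[0]}
=e^{\pi i\xi^2cG[z]/\kappa}\,e^{2\pi i\xi X_h(\tau)}\,e^{\xi c\,h[1]/\kappa}
\]
in $(\End V)[[\xi]]$. Let $v\in V_{[k]}$. Applying Theorem \ref{ZhuThm} to each coefficient of $\xi$, we find
\begin{equation}\label{formalmod}
Z_r\big(e^{2\pi i\xi X_h(\gamma\tau)/\kappa}v,\gamma\tau\big)
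=\kappa^ke^{\pi i\xi^2cG[z]/\kappa}\sum_\ell A^\ell_{r,\gamma}\,Z_\ell\big(e^{2\pi i\xi X_h(\tau)}e^{\xi c\,h[1]/\kappa}v,\tau\big).
\end{equation}

\subsection{The elliptic law}

Let $\lambda\in\Z^m$ and $h=h_\lambda$. Thus $h$ is primary of weight $1$, $h(0)h=0$, and $h(0)$ is semisimple on $V$ with integer eigenvalues. For such $h$, Li \cite[Proposition 5.4]{Li} proved that if $(M,Y)$ is a weak $V$-module, then so is $(M,Y(\Delta(h,x)\,\cdot\,,x))$, where
\[
\Delta(h,x)=x^{h(0)}\exp\Big(\sum_{l\geq1}\frac{(-1)^{l-1}}{l}h(l)x^{-l}\Big).
\]
The same construction with $-h$ undoes this one. It therefore preserves irreducibility, and takes $M^r$ to a module isomorphic to $M^{r'}$ for a permutation $r\mapsto r'$.

\begin{lemma}\label{flow}
The matrix $G$ is integral. For all $v\in V$, $n\in\C$ and $\beta\in\Z^m$,
\begin{equation}\label{flowc}
c_{r'}\big(v;\,n+\lambda\cdot\beta+\tfrac12G[\lambda],\,\beta+G\lambda\big)=c_r\big(e^{h_\lambda[1]}v;n,\beta\big).
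\end{equation}
\end{lemma}

\begin{proof}
Let $v\in V(0)\cap V_k$. Then $\Delta(h,x)v=\sum_lx^{-l}v^{(l)}$, where $v^{(l)}\in V_{k-l}$ and $\sum_lv^{(l)}=e^{h[1]}v$. The zero mode of $v$ in the new module is the coefficient of $x^{-k}$ in $\sum_lx^{-l}Y(v^{(l)},x)$, which is $o(e^{h[1]}v)$. Now
\[
e^{h[1]}u=u+\gby{h,u}\vac\quad(u\in V_1),\qquad e^{h[1]}\omega=\omega+h+\tfrac12G[\lambda]\vac .
\]
So the new $h_j(0)$ and $L(0)$ are $h_j(0)+(G\lambda)_j$ and $L(0)+h(0)+\frac12G[\lambda]$. Condition H for $M^{r'}$ forces $G\lambda\in\Z^m$. Taking the trace of the new zero mode on $M^r_n\cap M^r(\beta)$ gives \eqref{flowc}.
\end{proof}

Multiplying \eqref{flowc} by the corresponding monomial and summing gives the identity of series
\[
J_{r'}(v;\tau,z)=e^{\pi i(G[\lambda]\tau+2z^tG\lambda)}J_r\big(e^{h_\lambda[1]}v;\tau,z+\lambda\tau\big).
\]
Each term of \eqref{Fourier} is unchanged by $z\mapsto z+\mu$. Replacing $v$ by $e^{-h_\lambda[1]}v$, we obtain \eqref{elliptic} term by term.

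\subsection{Convergence}\label{SubConv}

The following fact is known \cite{Mason}, but it is quickly read off from \eqref{flowc}.

\begin{lemma}\label{pos}
The matrix $G$ is positive-definite.
\end{lemma}

\begin{proof}
Fix $(n,\beta)$ with $c_1(\vac;n,\beta)\neq0$. By \eqref{flowc}, each number $n+\lambda\cdot\beta+\frac12G[\lambda]$ with $\lambda\in\Z^m$ is a weight of some $M^r$. Hence $\lambda\cdot\beta+\frac12G[\lambda]$ is bounded below on $\Z^m$, and $G$ is positive-semidefinite.

If $G$ is singular, then $G\lambda=0$ for some nonzero $\lambda\in\Z^m$, and the lower bound forces $\lambda\cdot\beta=0$. For $u\in V_1$, equation \eqref{flowc} then reads
\[
c_{r'}(u;n,\beta)=c_r(u;n,\beta)+\gby{h_\lambda,u}c_r(\vac;n,\beta).
\]
The $c_r(\vac;n,\beta)$ are dimensions, not all zero, so summing over $r$ gives $\gby{h_\lambda,u}=0$. Since $h_\lambda\neq0$, this contradicts nondegeneracy on $V_1$.
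\end{proof}

Put $Q(\beta)=\frac12\beta^tG^{-1}\beta$, a positive-definite quadratic form.

\begin{proposition}\label{bound}
For $v\in V$ and $\epsilon>0$ there is a constant $C$ such that, for all $r,n,\beta$,
\[
|c_r(v;n,\beta)|\leq C\,e^{\epsilon\re n-\epsilon Q(\beta)/2}.
\]
\end{proposition}

\begin{proof}
Choose $k$ with $v\in U=V_0\oplus\dots\oplus V_k$, and fix a norm on this finite-dimensional space. Regard $c_r(n,\beta)=c_r(\,\cdot\,;n,\beta)$ as an element of $U^*$. In each of the finitely many cosets of $G\Z^m$ in $\Z^m$ choose a vector minimizing $Q$, and let $B$ be the set of these vectors. For real $N$ put
\[
S(N)=\max\big\{e^{-\epsilon\re n}\|c_r(n,b)\| \ :\ 1\leq r\leq s,\ b\in B,\ \re n\leq N\big\}.
\]
This is finite, since only finitely many of the terms are nonzero.

Write an arbitrary $\beta\in\Z^m$ as $b+G\lambda$ with $b\in B$. Then $Q(\beta)-Q(b)=\lambda\cdot b+\frac12G[\lambda]\geq0$, and \eqref{flowc} says that
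\[
c_{r'}(n,\beta)=c_r\big(n-Q(\beta)+Q(b),\,b\big)\circ e^{h_\lambda[1]}.
\]
The operator $h_\lambda[1]$ preserves $U$, and its $(k+1)$st power vanishes there. So the norm of $e^{h_\lambda[1]}$ on $U$ grows at most polynomially in $\beta$, and is $O(e^{\epsilon Q(\beta)/2})$. Hence there is a constant $C_1$, independent of $N$, such that
\begin{equation}\label{est}
e^{-\epsilon\re n}\|c_r(n,\beta)\|\leq C_1S(N)\,e^{-\epsilon Q(\beta)/2}
\qquad\text{for all $r,\beta$ and $\re n\leq N$.}
\end{equation}
It remains to bound $S(N)$ independently of $N$.

Consider the polynomials
\[
P_K(x)=\prod_{j=1}^m\prod_{l=1}^K\Big(1-\frac{x_j^2}{l^2}\Big).
\]
We have $P_K(0)=1$, and each nonzero $x\in\Z^m$ is a zero of $P_K$ once $K$ is large. Moreover $|P_K(x)|\leq e^{\pi\sum_j|x_j|}$ for all $K$, because $\prod_{l\geq1}(1+y^2/l^2)=\sinh(\pi y)/(\pi y)$. By dominated convergence we can fix $K$ so that
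\[
C_1\sum_{\beta\neq b}|P_K(\beta-b)|\,e^{-\epsilon Q(\beta)/2}\leq\frac12\qquad\text{for all }b\in B.
\]
Corollary \ref{poly}, applied to a basis of $U$, gives a constant $C_2$ with
\[
e^{-\epsilon\re n}\Big\|\sum_\beta P_K(\beta-b)\,c_r(n,\beta)\Big\|\leq C_2\qquad\text{for all $r$, $n$ and $b\in B$.}
\]
The term with $\beta=b$ is $c_r(n,b)$. Estimating the other terms by \eqref{est}, we get
\[
e^{-\epsilon\re n}\|c_r(n,b)\|\leq C_2+\tfrac12S(N)\qquad(\re n\leq N).
\]
Thus $S(N)\leq C_2+\frac12S(N)$, that is, $S(N)\leq2C_2$ for every $N$. Now \eqref{est} proves the proposition.
\end{proof}

Given a compact subset of $\HH\times\C^m$, choose $\epsilon$ smaller than the minimum of $2\pi\im\tau$ on it. By Proposition \ref{bound}, the series \eqref{Fourier} is dominated there by the product of a convergent geometric series in $n$ and a Gaussian sum in $\beta$. This proves the convergence statement, and with it \eqref{elliptic}.

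In particular $\xi\mapsto J_r(v;\tau,\xi z)$ is entire and may be differentiated term by term. By \eqref{moments}, its Taylor series at $0$ is $Z_r(e^{2\pi i\xi X_h(\tau)}v,\tau)$, where $h=h_z$. Since $e^{\xi c\,h[1]/\kappa}v$ is a polynomial in $\xi$, equation \eqref{formalmod} says that the entire functions
\[
J_r(v;\gamma\tau,\xi z/\kappa)\qquad\text{and}\qquad
\kappa^ke^{\pi i\xi^2cG[z]/\kappa}\sum_\ell A^\ell_{r,\gamma}J_\ell\big(e^{\xi c\,h[1]/\kappa}v;\tau,\xi z\big)
\]
have the same Taylor series. Setting $\xi=1$ gives \eqref{modular}. Finally, if $h_j(n)v=0$ for all $j$ and all $n\geq0$, then $h_j[1]v=0$ for all $j$. This finishes the proof of Theorem \ref{ThmA}. \qed

\section{Proof of Theorem \ref{ThmB}}\label{SecB}

Let $T_\alpha(v')$ be the trace of $o(v')q^{L(0)-\cc/24}$ on the summand of \eqref{decomp} indexed by $\alpha$. We apply the preceding sections to a basis of $H$ satisfying Condition H. These summands are then the charge spaces. So the traces converge, and Lemma \ref{rec} says that $T_\alpha$ vanishes on the image of $X_u-\gby{u,\alpha}$ for $u\in H$.

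It also vanishes on the image of $L[-1]=L(-1)+L(0)$, since $o(L[-1]v')=0$ for all $v'$. Hence it vanishes on the image of $(\operatorname{ad}L[-1])^{p-1}(X_u-\gby{u,\alpha})$. As $[L[-1],u[n]]=-n\,u[n-1]$, this means that for $p\geq1$
\begin{equation}\label{higher}
T_\alpha(u[-p]v')=\delta_{p,1}\gby{u,\alpha}T_\alpha(v')+(-1)^{p-1}\sum_{2l\geq p}\binom{2l-1}{p-1}E_{2l}\,T_\alpha(u[2l-p]v').
\end{equation}

Apply this to $v=u_1[-p_1]\cdots u_\nu[-p_\nu]w$. The operator $u_1[2l-p_1]$ kills $w$. By \eqref{Heis}, it therefore acts by deleting one factor $u_j[-p_j]$ with $p_1+p_j=2l$, up to a scalar, and summing over the possible $j$. Induction on $\nu$ gives $T_\alpha(v)=F(\alpha,\tau)T_\alpha(w)$. Here $F$ is a linear combination, with coefficients independent of $\alpha$, of products
\[
\prod_{j\in I}\gby{u_j,\alpha}\prod_{\{j,j'\}}E_{p_j+p_{j'}}(\tau),
\]
where $p_j=1$ for $j\in I$, and the pairs $\{j,j'\}$ have even $p_j+p_{j'}$ and partition the complement of $I$. The second factor has weight $p_1+\dots+p_\nu-|I|$. The first is a homogeneous polynomial in $\alpha$ of degree $|I|\equiv\nu\pmod 2$, and is thus a linear combination of powers $\gby{b,\alpha}^{|I|}$ with $b\in H$. So $F=\sum_if_i(\tau)\gby{b_i,\alpha}^{k_i}$, with $f_i,b_i,k_i$ as in the theorem.

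Finally, $o(w)$ acts only on the second factor of $M_H(\alpha)\otimes\Omega_r(\gamma_t)$. Hence
\[
T_\alpha(w)=\eta(\tau)^{-\dim H}q^{\gby{\alpha,\alpha}/2}Z_{\Omega_r(\gamma_t)}(w,\tau)\qquad(\alpha\in\Lambda+\gamma_t).
\]
Substituting in $J_r(v;\tau,z)=\sum_\alpha T_\alpha(v)e^{2\pi i\gby{h_z,\alpha}}$ proves Theorem \ref{ThmB}. \qed

\medskip
\noindent\textbf{Remark.}\ \ The weight of $f_i$ is given in \cite{KM} as $\nu-k_i$, which agrees with ours when all $p_j=1$. In general the shift by $\sum_j(p_j-1)$ is needed. For example, \eqref{higher} gives $J_r(u[-3]u[-1]\vac;\tau,z)=3\gby{u,u}E_4(\tau)J_r(\vac;\tau,z)$.

\begin{thebibliography}{99}

\bibitem{ABD}
T.~Abe, G.~Buhl and C.~Dong, \emph{Rationality, regularity, and $C_2$-cofiniteness}. Trans. Amer. Math. Soc., \textbf{356}, 3391--3402 (2004).

\bibitem{AK}
D.~Addabbo and C.~A.~Keller, \emph{Modularity of vertex operator algebra correlators with zero modes}. {\tt arXiv:2411.08008}.

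\bibitem{AE}
T.~Arakawa and J.~van Ekeren, \emph{Modularity of relatively rational vertex algebras and fusion rules of principal affine $W$-algebras}. {\tt arXiv:1612.09100}.

\bibitem{AEL}
T.~Arakawa, J.~van Ekeren and H.~Li, \emph{Modular invariance of characters of quasi-lisse vertex algebras}. {\tt arXiv:2605.29921}.

\bibitem{BKT}
K.~Bringmann, M.~Krauel and M.~P.~Tuite, \emph{Zhu reduction for Jacobi $n$-point functions and applications}. {\tt arXiv:1706.07596}.

\bibitem{DLM}
C.~Dong, H.~Li and G.~Mason, \emph{Modular-invariance of trace functions in orbifold theory and generalized Moonshine}. Comm. Math. Phys., \textbf{214}, 1--56 (2000).

\bibitem{DLMa}
C.~Dong, K.~Liu and X.~Ma, \emph{Elliptic genus and vertex operator algebras}. Pure Appl. Math. Q., \textbf{1}, 791--815 (2005).

\bibitem{DM-Effective}
C.~Dong and G.~Mason, \emph{Rational vertex operator algebras and the effective central charge}. Int. Math. Res. Not., 2989--3008 (2004).

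\bibitem{DM-Integrability}
C.~Dong and G.~Mason, \emph{Integrability of $C_2$-cofinite vertex operator algebras}. Int. Math. Res. Not., Art.~ID 80468 (2006).

\bibitem{DMN}
C.~Dong, G.~Mason and K.~Nagatomo, \emph{Quasi-modular forms and trace functions associated to free boson and lattice vertex operator algebras}. Int. Math. Res. Not., 409--427 (2001).

\bibitem{HE}
R.~Heluani and J.~Van Ekeren, \emph{Characters of topological $N=2$ vertex algebras are Jacobi forms on the moduli space of elliptic supercurves}. {\tt arXiv:1405.6128}.

\bibitem{Krauel}
M.~Krauel, \emph{One-point theta functions for vertex operator algebras}. {\tt arXiv:1612.02117}.

\bibitem{KM}
M.~Krauel and G.~Mason, \emph{Jacobi trace functions in the theory of vertex operator algebras}. {\tt arXiv:1309.5720}.

\bibitem{Li-Bilinear}
H.~Li, \emph{Symmetric invariant bilinear forms on vertex operator algebras}. J. Pure Appl. Algebra, \textbf{96}, 279--297 (1994).

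\bibitem{Li}
H.~Li, \emph{Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules}. Contemp. Math., \textbf{193}, 203--236 (1996).

\bibitem{Mason}
G.~Mason, \emph{Lattice subalgebras of strongly regular vertex operator algebras}. {\tt arXiv:1110.0544}.

\bibitem{Miy}
M.~Miyamoto, \emph{A modular invariance on the theta functions defined on vertex operator algebras}. Duke Math. J., \textbf{101}, 221--236 (2000).

\bibitem{Yam}
H.~Yamauchi, \emph{Modularity on vertex operator algebras arising from semisimple primary vectors}. {\tt arXiv:math/0209026}.

\bibitem{Zhu}
Y.~Zhu, \emph{Modular invariance of characters of vertex operator algebras}. J. Amer. Math. Soc., \textbf{9}, 237--302 (1996).

\end{thebibliography}

\end{document}
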